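\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage{tikz-cd}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\catB}{\mathbf{B}}
\newcommand{\catC}{\mathbf{C}}
\newcommand{\catD}{\mathbf{D}}
\newcommand{\Event}{\mathbf{Event}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\OT}{\mathsf{OT}}
\newcommand{\total}{\mathrm{total}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathord{\triangleright}}
\newcommand{\bang}{\mathord{!}}
\newcommand{\pto}{\rightharpoonup}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\famF}{\mathcal{F}}
\newcommand{\famG}{\mathcal{G}}

\begin{document}

\begin{center}
{\LARGE\textbf{A Short Proof of the Equivalence of\\[4pt] Operational Theories and Categories}}\\[14pt]
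{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We give a short, self-contained proof of Tull's theorem that (monoidal) operational theories with control and direct sums are equivalent to (monoidal) operational categories, in either total or partial form. The proof rests on the unique completion of partial tests and on a universal property of the category of partial arrows. It needs no categories of matrices and no commutative monads. The monoidal case follows by applying two lemmas about functors to $A\otimes(-)$.
\end{abstract}

\section{Introduction}

An operational theory of physics, in the sense of Chiribella, D'Ariano and Perinotti~\cite{CDP}, specifies a category of events, the families of events which occur as tests, and a rule for merging outcomes. In \emph{effectus theory}~\cite{Jacobs,CJWW}, similar information is carried by the coproducts of a single category. Tull~\cite[Theorem~18]{Tull} connected the two approaches by proving the following equivalences, both with and without a tensor product.
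\[
\begin{tikzcd}[column sep=huge]
\parbox{2.9cm}{\centering\small Operational theories with control and direct sums}
\arrow[r, shift left, "\Event"] &
\parbox{2.5cm}{\centering\small Operational categories in partial form}
\arrow[l, shift left, "\OT"] \arrow[r, shift left, "(-)_{\total}"] &
\parbox{2.5cm}{\centering\small Operational categories in total form}
\arrow[l, shift left, "\Par"]
\end{tikzcd}
\]
The right-hand equivalence extends one due to Cho~\cite{Cho}. For the left-hand one, the original proof builds a category of matrices of events, turns it into a second theory, and compares this with the first. The tensor has to be carried through each stage, and its extension to partial arrows is stated without proof. The usual justification of that extension is to equip $(-)+1$ with the structure of a commutative monad.

In this work we prove the same theorem from three observations.
\begin{itemize}
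\item Following an event by a test does not change the effect which completes it. This identifies tests with deterministic events into direct sums, without any rearranging of partial sums.
\item The category $\Par(\catB)$ is the universal way of making the initial object of $\catB$ a zero object while keeping its coproducts. This one fact supplies the comparison between the total and partial forms, the tensor of partial arrows, and the compatibility of the two.
\item A functor preserves the operational structure precisely when it preserves total arrows and coproducts. For the functor $A\otimes(-)$, this identifies the operational laws of the tensor with distributivity.
\end{itemize}

Section~\ref{sec:theories} treats theories, and Section~\ref{sec:cats} the two forms of operational category. We match them in Section~\ref{sec:match}, and add the tensor in Section~\ref{sec:monoidal} to reach the main result, Theorem~\ref{thm:main}. Section~\ref{sec:further}, which is not needed for this, deduces the versions for morphisms and for effectuses. In Section~\ref{sec:discussion} we compare the proof with earlier ones and record what it takes from them.

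\paragraph*{Notation.} Families $\{f_x\}_{x\in X}$ are finite, possibly empty, and taken up to relabelling of indices; $\cup$ is their disjoint union. A coproduct has coprojections $\kappa_x$, cotuples $[g_x]$ and codiagonal $\nabla=[\id,\id]$. In the presence of a zero object it also has \emph{projections} $\pr_x$, defined by $\pr_x\kappa_y=\delta_{xy}$, where $\delta_{xy}$ is $\id$ if $x=y$ and $0$ otherwise. We call a functor \emph{cocartesian} when it preserves finite coproducts. Between categories with zero objects, such a functor preserves zero arrows, and hence projections. All definitions of theories and operational categories are those of~\cite{Tull}, and we assume only textbook category theory~\cite{MacLane}.

\section{Operational Theories with Control}\label{sec:theories}

\subsection{The framework}

Consider a category with a chosen object $I$. Its objects are called \emph{systems}, its arrows \emph{events}, and its arrows into $I$ \emph{effects}. Suppose that for each system $A$, certain families $\{f_x\colon A\to B_x\}_{x\in X}$ are designated as \emph{tests} on $A$. A \emph{partial test} is a subfamily of a test, and is \emph{compatible} if its members share a codomain. An event $f$ is \emph{deterministic} if $\{f\}$ is a test.

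\begin{definition}
An \emph{operational theory with control} (OTC) $\Theta$ consists of such a category $\Event_\Theta$ with its tests, and an event $g\ovee h\colon A\to B$ for each compatible pair $g,h\colon A\to B$, subject to the following.
\begin{enumerate}[(O1)]
\item \emph{Control.} If $\{f_x\colon A\to B_x\}_x$ is a test, and $\{g_{xy}\}_{y\in Y_x}$ is a test on $B_x$ for each $x$, then $\{g_{xy}f_x\}_{x,y}$ is a test.
\item \emph{Coarse-graining.} If $\famF\cup\{g,h\}$ is a test with $g,h$ parallel, then so is $\famF\cup\{g\ovee h\}$. The operation $\ovee$ is commutative, associative on compatible triples, and preserved by composition on either side.
\item \emph{Impossible events.} There are events $0\colon A\to B$ for all $A,B$, with $g0=0$, $0f=0$ and $f\ovee0=f$. For any $B$, a family $\famF$ on $A$ is a test iff $\famF\cup\{0\colon A\to B\}$ is.
\item Identities are deterministic, and each event lies in a test.
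\item For each effect $e$ there is exactly one effect $e^\perp$ such that $\{e,e^\perp\}$ is a test.
\end{enumerate}
The theory is \emph{monoidal} when $\Event_\Theta$ is symmetric monoidal with unit $I$, and:
\begin{enumerate}[(O1)]\setcounter{enumi}{5}
\item The unitor $\lambda_I$ is deterministic. If $\{f_x\}_x$ and $\{g_y\}_y$ are tests, so is $\{f_x\otimes g_y\}_{x,y}$. Moreover $f\otimes0=0$ and $f\otimes(g\ovee h)=(f\otimes g)\ovee(f\otimes h)$.
\end{enumerate}
\end{definition}

For a compatible family, listed in some fixed order, put $\sum_i f_i=(\cdots(0\ovee f_1)\ovee\cdots)\ovee f_n$. If $\famG\cup\{f_i\}_i$ is a test, then adjoining $0$ and merging one term at a time shows that this is defined and that $\famG\cup\{\sum_i f_i\}$ is a test. By (O2) and (O3), composition distributes over $\sum$, and zero terms may be dropped.

\subsection{Completing partial tests}

\begin{lemma}[Completion]\label{lem:completion}
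In any OTC:
\begin{enumerate}[i)]
\item Each system $A$ has exactly one deterministic effect $\top_A$. In particular $\top_I=\id_I$.
\item Each partial test $\famF$ has exactly one effect $\famF^\perp$ such that $\famF\cup\{\famF^\perp\}$ is a test, and $\famF$ is a test iff $\famF^\perp=0$. We write $f^\perp$ for $\{f\}^\perp$.
\item For an event $f\colon A\to B$ and a test $\{p_x\}_x$ on $B$ we have $\{p_xf\}_x^\perp=f^\perp$. Hence $f$ is deterministic iff $\{p_xf\}_x$ is a test.
\end{enumerate}
\end{lemma}
\begin{proof}
i) An effect $e$ is deterministic iff $\{0,e\}$ is a test, that is, iff $e=0^\perp$.

ii) For a partial test $\famF=\{f_x\}_x$ put $|\famF|=\sum_x\top f_x$. By control and merging, this effect is defined and may replace $\famF$ in any test. So if $\famF\cup\famG$ is a test, then so is $\famF\cup\{|\famG|\}$. If $\famF\cup\{e\}$ is a test, then so is $\{|\famF|,e\}$, which forces $e=|\famF|^\perp$. The last claim is now (O3).

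iii) Apply control to $\{f,f^\perp\}$, following $f$ by $\{p_x\}_x$ and $f^\perp$ by $\{\id_I\}$.
\end{proof}

\subsection{Direct sum systems}

\begin{definition}
A \emph{direct sum} of systems $\{A_x\}_x$ is a test $\{p_x\colon S\to A_x\}_x$ such that each partial test $\{f_x\colon B\to A_x\}_x$ equals $\{p_xf\}_x$ for exactly one $f\colon B\to S$. An OTC \emph{has direct sums} if every finite family of systems has one.
\end{definition}

The usual argument for biproducts applies to them.

\begin{lemma}\label{lem:biproduct}
Let $\{p_x\colon S\to A_x\}_x$ be a test. Any events $\kappa_x\colon A_x\to S$ satisfying
\begin{equation}\label{eq:biproduct}
p_x\kappa_y=\delta_{xy},\qquad \textstyle\sum_x\kappa_xp_x=\id_S
\end{equation}
make $S$ a coproduct, with $[g_x]=\sum_xg_xp_x$. If the test is a direct sum, then there are deterministic $\kappa_x$ satisfying \eqref{eq:biproduct}.
\end{lemma}
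\begin{proof}
For any $g_x\colon A_x\to B$, the family $\{g_xp_x\}_x$ is compatible by (O4) and control. By \eqref{eq:biproduct}, the maps $\{g_x\}_x\mapsto\sum_xg_xp_x$ and $h\mapsto\{h\kappa_x\}_x$ are mutually inverse.

For a direct sum, let $\kappa_y$ be the event corresponding to the test $\{\delta_{xy}\}_x$ on $A_y$. It is deterministic by Lemma~\ref{lem:completion}\,iii). Since $p_y\sum_x\kappa_xp_x=p_y$ for all $y$, uniqueness gives $\sum_x\kappa_xp_x=\id_S$.
\end{proof}

\section{Operational Categories}\label{sec:cats}

\subsection{Total and partial forms}

\begin{definition}
An \emph{operational category} (in total form) is a category $\catB$ with finite coproducts and a terminal object $1$, such that for each $A$:
\begin{enumerate}[(T1)]
\item the arrows $[[\kappa_1,\kappa_2\bang],\kappa_2]$ and $[[\kappa_2\bang,\kappa_1],\kappa_2]$ from $(A+A)+1$ to $A+1$ are jointly monic;
\item $\kappa_1\colon A\to A+1$ is a pullback of $\kappa_1\colon1\to1+1$ along $\bang+\bang\colon A+1\to1+1$.
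\end{enumerate}
It is \emph{monoidal} when it is symmetric monoidal with unit $1$, and each $A\otimes(-)$ is cocartesian.
\end{definition}

In a category $\catC$ with chosen arrows $\top_A\colon A\to I$, call $f\colon A\to B$ \emph{total} if $\top_Bf=\top_A$. The total arrows form a subcategory $\catC_\total$. A \emph{total coproduct} is a coproduct whose coprojections are total; in the binary case this says $\top_{A+B}=[\top_A,\top_B]$.

\begin{definition}
An \emph{operational category in partial form} is such a category $(\catC,I,\top)$ with a zero object, in which:
\begin{enumerate}[(P1)]
\item $\top_I=\id_I$, and any two objects have a total coproduct $A+B$;
\item the projections $\pr_1,\pr_2\colon A+A\to A$ are jointly monic;
\item each $f\colon A\to B$ equals $\pr_1g$ for exactly one total $g\colon A\to B+I$.
\end{enumerate}
It is \emph{monoidal} when it is symmetric monoidal with unit $I$, and:
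\begin{enumerate}[(P1)]\setcounter{enumi}{3}
\item each $A\otimes(-)$ is cocartesian;
\item $\top_{A\otimes B}=\lambda_I(\top_A\otimes\top_B)$.
\end{enumerate}
\end{definition}

By (P1), $I$ is terminal in $\catC_\total$, and every finite family has a total coproduct. A cotuple $[g_x]$ out of a total coproduct is total iff each $g_x$ is, since $\top[g_x]=[\top g_x]$. So total coproducts are the coproducts of $\catC_\total$, and are unique up to total isomorphism. We always choose coproducts in $\catC$ to be total.

\subsection{The universal property of partial arrows}

Let $\catB$ be any category with finite coproducts and a terminal object, and let $\Par(\catB)$ be the Kleisli category of $(-)+1$. An arrow $f\colon A\pto B$ is thus an arrow $A\to B+1$ of $\catB$, and composition is $g\bullet f=[g,\kappa_2]f$. The functor $J\colon\catB\to\Par(\catB)$ is the identity on objects and sends $f$ to $\kappa_1f$.

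Since $g\bullet Jf=gf$, the functor $J$ is cocartesian. Since $0+1\cong1$, the initial object is a zero object of $\Par(\catB)$, with zero arrows $\kappa_2\bang$. The projection $\pr_1\colon B+1\pto B$ is therefore the arrow $[\kappa_1,\kappa_2]=\id_{B+1}$ of $\catB$. Hence every $f\colon A\pto B$ factors as
\begin{equation}\label{eq:factor}
f=\pr_1\bullet Jf,
\end{equation}
where on the right $f$ is read as an arrow of $\catB$.

\begin{lemma}[Extension]\label{lem:extension}
Let $\catD$ have finite coproducts and a zero object.
\begin{enumerate}[i)]
\item For each cocartesian $F\colon\catB\to\catD$ there is exactly one functor $\bar F\colon\Par(\catB)\to\catD$ with $\bar FJ=F$. It is cocartesian, and is given by $\bar Ff=\pr_1\circ Ff$.
\item Let $G,H\colon\Par(\catB)\to\catD$ be cocartesian. If arrows $\theta_A\colon GA\to HA$ are natural with respect to the image of $J$, then they are natural.
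\end{enumerate}
\end{lemma}
\begin{proof}
i) Any extension of $F$ is cocartesian, because $J$ supplies all finite coproducts of $\Par(\catB)$. It thus preserves projections, and \eqref{eq:factor} forces the formula, in which $\pr_1$ is the projection of the coproduct $F(B+1)$ onto $FB$. Conversely, the formula gives $\bar FJf=\pr_1\circ F\kappa_1\circ Ff=Ff$, so it extends $F$ and preserves identities. It preserves composition since $\pr_1\circ F[g,\kappa_2]=[\bar Fg,0]=\bar Fg\circ\pr_1$.

ii) Naturality for the coprojections gives $\theta_{B+1}=\theta_B+\theta_1$, and so $\pr_1\theta_{B+1}=\theta_B\pr_1$. Now use \eqref{eq:factor}.
\end{proof}

\subsection{Equivalence of the two forms}

Equip $\Par(\catB)$ with $I=1$ and $\top_A=J(\bang_A)$.

\begin{theorem}\label{thm:totalpartial}
If $\catB$ is an operational category, then $\Par(\catB)$ is one in partial form, and $J$ is an isomorphism $\catB\cong\Par(\catB)_\total$. If $\catC$ is an operational category in partial form, then $\catC_\total$ is one in total form, and its inclusion extends to an isomorphism $\Psi\colon\Par(\catC_\total)\cong\catC$ preserving $\top$.
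\end{theorem}
\begin{proof}
For any $\catB$ with finite coproducts and a terminal object, each $Jf$ is total, so $\Par(\catB)$ satisfies (P1). Its projections $A+A\pto A$ are $[\kappa_1,\kappa_2\bang]$ and $[\kappa_2\bang,\kappa_1]$, and we have $\top\bullet f=(\bang+\bang)f$. Hence:
\begin{itemize}
\item (T1) says exactly that $\Par(\catB)$ satisfies (P2);
\item (T2) says exactly that $J$ is a bijection from the arrows of $\catB$ to the total arrows of $\Par(\catB)$.
\end{itemize}
By \eqref{eq:factor}, the second statement implies (P3). This proves the first claim.

Given $\catC$, Lemma~\ref{lem:extension} extends the inclusion of $\catC_\total$ to the functor $\Psi(g)=\pr_1g$, which is an isomorphism by (P3). As $\Psi J$ is the inclusion, $\Psi$ preserves $\top$, and both statements above hold for $\catB=\catC_\total$.
\end{proof}

\section{From Categories to Theories and Back}\label{sec:match}

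\subsection{The theory of an operational category}

Let $\catC$ be an operational category in partial form. The projections of \emph{every} finite coproduct in $\catC$ are jointly monic. For $A+B$ this follows from (P2), since $m=\kappa_1+\kappa_2\colon A+B\to(A+B)+(A+B)$ satisfies $\nabla m=\id$ and $\pr_im=\kappa_i\pr_i$. The empty case holds as $0$ is terminal. The rest follow by induction, because an iterated coproduct $\coprod_x\coprod_yB_{xy}$ has projections $\pr_y\pr_x$.

A family $\{f_x\colon A\to B_x\}_x$ therefore has at most one \emph{tuple}, meaning an arrow $\tup{f_x}_x\colon A\to\coprod_xB_x$ whose composite with each $\pr_x$ is $f_x$. Composing with projections gives the rules
\begin{equation}\label{eq:tuples}
\big\langle\tup{f_{xy}}_y\big\rangle_x=\tup{f_{xy}}_{x,y},
\qquad\qquad
\big(\textstyle\coprod_xg_x\big)\tup{f_x}_x\,k=\tup{g_xf_xk}_x .
\end{equation}
In the first, which we call \emph{grouping}, either side exists iff the other does. In the second, the right side exists if the left does.

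Define $\OT(\catC)$ to have $\catC$ as its category of events, the families with a total tuple as its tests, and $g\ovee h=\nabla\tup{g,h}$. None of this depends on the choice of total coproducts.

\begin{theorem}\label{thm:OT}
$\OT(\catC)$ is an OTC with direct sums. Its deterministic events are the total arrows, and so its deterministic effects are the given $\top_A$.
\end{theorem}
\begin{proof}
The second sentence holds because $\tup f=f$. Condition (P3) says that each $f$ lies in a test $\{f,e\}$ for exactly one effect $e$. Thus (O4) and (O5) hold.

\emph{Direct sums.} By grouping, the same condition shows that any family with a tuple is a partial test. Conversely, a subfamily of a test has a tuple, obtained by projecting. So the partial tests are the families with a tuple, and $\ovee$ is defined on precisely the compatible pairs. Since $\tup{\pr_x}_x=\id$ is total, each $\{\pr_x\}_x$ is a direct sum.

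\emph{Control.} By \eqref{eq:tuples}, $\tup{g_{xy}f_x}_{x,y}=\big(\coprod_x\tup{g_{xy}}_y\big)\tup{f_x}_x$, which is a composite of total arrows.

In (O2) and (O3), grouping lets us replace $\famF$ by its tuple, a single arrow $f$.

\emph{Impossible events.} Take the zero arrows. The tuple $\tup{f,0}=\kappa_1f$ is total iff $f$ is, and $f\ovee0=\nabla\kappa_1f=f$.

\emph{Coarse-graining.} We have $\tup{f,g\ovee h}=(\id+\nabla)\tup{f,\tup{g,h}}$, which is total if $\tup{f,g,h}$ is. For a compatible triple, this equation and its mirror image show that both bracketings equal $[\id,\id,\id]\tup{f,g,h}$. Commutativity holds since swapping the summands leaves $\nabla$ unchanged. Finally, $l\nabla\tup{g,h}k=\nabla(l+l)\tup{g,h}k=\nabla\tup{lgk,lhk}$.
\end{proof}

\subsection{Recovering a theory from its events}

\begin{theorem}\label{thm:events}
Let $\Theta$ be an OTC with direct sums. Then $(\Event_\Theta,I,\top)$ is an operational category in partial form, and $\Theta=\OT(\Event_\Theta)$.
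\end{theorem}
\begin{proof}
Lemma~\ref{lem:completion}\,iii), applied to the test $\{\top\}$, shows that an event is deterministic iff it is total. By Lemma~\ref{lem:biproduct}, direct sums are then total coproducts. The empty one is also terminal, by definition, so it is a zero object, and the zero arrows are the impossible events. Hence (P1) holds and $p_x=\pr_x$. By \eqref{eq:biproduct}, any $f$ into a direct sum equals $\sum_x\kappa_x\pr_xf$, giving (P2).

Every test has a tuple, by the definition of direct sums. Lemma~\ref{lem:completion}\,iii), now applied to $\{\pr_x\}_x$, shows that a family with a tuple is a test iff that tuple is total. So the tests are as required, and (P3) becomes Lemma~\ref{lem:completion}\,ii) for $\famF=\{f\}$. Lastly $\nabla=\pr_1\ovee\pr_2$ by Lemma~\ref{lem:biproduct}, so that $\nabla\tup{g,h}=g\ovee h$.
\end{proof}

The two descriptions of a theory are respected by the same functors.

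\begin{lemma}\label{lem:functors}
A functor between the event categories of OTCs with direct sums preserves tests, $0$ and $\ovee$ iff it is cocartesian and preserves total arrows.
\end{lemma}
\begin{proof}
A functor of the first kind preserves singleton tests, and preserves the equations \eqref{eq:biproduct}, so is cocartesian by Lemma~\ref{lem:biproduct}. One of the second kind preserves total coproducts, zero arrows and projections, and hence tuples and codiagonals. By Theorem~\ref{thm:events} it then preserves tests and $\ovee$.
\end{proof}

\section{Monoidal Structure and the Main Equivalence}\label{sec:monoidal}

We now apply Lemmas~\ref{lem:functors} and~\ref{lem:extension} to the tensor, one variable at a time.

\begin{lemma}\label{lem:montheory}
Let $\catC$ be an operational category in partial form, with a symmetric monoidal structure whose unit is $I$. Then $\catC$ is monoidal iff $\OT(\catC)$ is. In that case the structure restricts to make $\catC_\total$ a monoidal operational category.
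\end{lemma}
\begin{proof}
Condition (P5) is equivalent to:
\begin{equation}\label{eq:closed}
\lambda_I\text{ is total, and total arrows are closed under }\otimes.
\end{equation}
Indeed, (P5) gives $\lambda_I=\top_{I\otimes I}$ and $\top(f\otimes g)=\lambda_I(\top f\otimes\top g)$, while \eqref{eq:closed} makes $\lambda_I(\top\otimes\top)$ a total effect.

Assume (O6). Singleton tests give \eqref{eq:closed}. Each $A\otimes(-)$ preserves tests, $0$ and $\ovee$, so (P4) holds by Lemma~\ref{lem:functors}.

Conversely, assume (P4) and \eqref{eq:closed}. The functors $A\otimes(-)$ and $(-)\otimes A$ preserve total arrows, and are both cocartesian, being isomorphic. By Lemma~\ref{lem:functors} they preserve tests, $0$ and $\ovee$. Writing $f\otimes g=(f\otimes\id)(\id\otimes g)$ exhibits $\{f_x\otimes g_y\}_{x,y}$ as a controlled test, and reduces the two equations of (O6) to (O2) and (O3).

For the last claim, let $c$ be a component of $\alpha$, $\lambda$, $\rho$ or $\sigma$. By (P5) and naturality, the equation $\top c=\top$ reduces to the case in which every object is $I$. There it holds by coherence, together with $\sigma_{I,I}=\id$. So by \eqref{eq:closed} the structure restricts to $\catC_\total$, and $A\otimes(-)$ sends total coproducts to total coproducts.
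\end{proof}

Recall that functors $L_A$ and $R_B$ with $L_A(B)=R_B(A)$ are the partial functors of a unique bifunctor as soon as they satisfy the interchange law \eqref{eq:interchange} below, and that naturality may be checked in each variable separately~\cite[\S II.3]{MacLane}.

\begin{lemma}\label{lem:monpar}
Let $\catB$ be a monoidal operational category. There is exactly one symmetric monoidal structure on $\Par(\catB)$ for which $J$ is strict symmetric monoidal, and it satisfies (P4) and (P5).
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:extension}\,i), the functors $J(A\otimes-)$ and $J(-\otimes B)$ have unique extensions $L_A$ and $R_B$ to $\Par(\catB)$, and these are cocartesian. They must be the partial functors of the tensor, and the coherence isomorphisms must be the images of those of $\catB$. This proves uniqueness.

For existence we need, for all $f\colon A\pto A'$ and $g\colon B\pto B'$,
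\begin{equation}\label{eq:interchange}
R_{B'}(f)\bullet L_A(g)=L_{A'}(g)\bullet R_B(f).
\end{equation}
This holds when both $f$ and $g$ are in the image of $J$. For fixed $f$, it says that the arrows $R_B(f)$ form a natural transformation $L_A\Rightarrow L_{A'}$. So by Lemma~\ref{lem:extension}\,ii) it holds for $f$ in the image of $J$ and all $g$. For fixed $g$, it says that the arrows $L_A(g)$ form a natural transformation $R_B\Rightarrow R_{B'}$, and so it holds for all $f$ too.

The same lemma makes $J\alpha$, $J\lambda$, $J\rho$ and $J\sigma$ natural in each variable, since their sources and targets are then identities or composites of the functors $L_A$ and $R_B$. Their coherence equations are images of those in $\catB$. Finally, (P4) holds as $L_A$ is cocartesian, and \eqref{eq:closed} holds as the total arrows are the image of $J$.
\end{proof}

This completes the proof of the main result.

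\begin{theorem}[Tull]\label{thm:main}
The following three kinds of structure are equivalent:
\begin{itemize}
\item (monoidal) OTCs $\Theta$ with direct sums;
\item (monoidal) operational categories $\catC$ in partial form;
\item (monoidal) operational categories $\catB$ in total form.
\end{itemize}
More precisely, $\Theta\mapsto\Event_\Theta$ and $\catC\mapsto\OT(\catC)$ are mutually inverse. The assignments $\catC\mapsto\catC_\total$ and $\catB\mapsto\Par(\catB)$ are inverse up to the (strict symmetric monoidal) isomorphisms $J\colon\catB\cong\Par(\catB)_\total$ and $\Psi\colon\Par(\catC_\total)\cong\catC$, the latter preserving $\top$.
\end{theorem}
\begin{proof}
Without the tensor, combine Theorems~\ref{thm:totalpartial}, \ref{thm:OT} and~\ref{thm:events}. By Lemmas~\ref{lem:montheory} and~\ref{lem:monpar}, all four assignments carry monoidal structures to monoidal structures, and $J$ is strict. For monoidal $\catC$, the structure transported along $\Psi^{-1}$ also makes $J$ strict. By uniqueness it is that of Lemma~\ref{lem:monpar}, so $\Psi$ is strict.
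\end{proof}

\section{Morphisms and Effectuses}\label{sec:further}

The same lemmas give two companion results, Theorem~27 and Corollary~23 of~\cite{Tull}.

\subsection{The functorial correspondence}

A \emph{morphism} of OTCs is a functor $F$ preserving tests and $\ovee$, with $\top_{FI}$ invertible. A morphism in partial form is a cocartesian functor with $\top_{FI}$ invertible and $\top_{FA}=\top_{FI}F(\top_A)$; this equation holds for all $A$ iff $F$ preserves total arrows. A morphism in total form is a cocartesian functor preserving the terminal object. Monoidal morphisms are in addition strong symmetric monoidal, with unit constraint inverse to $\top_{FI}$.

\begin{corollary}
Theorem~\ref{thm:main} gives equivalences between the three categories of (monoidal) structures and their morphisms. The first two categories are isomorphic.
\end{corollary}
\begin{proof}
A morphism of OTCs sends $\{\id_I,0_{I,I}\}$ to a test, so $\top_{FI}F(0_{I,I})=\id_{FI}^\perp=0$, and $F(0_{I,I})=0$. Every impossible event factors through $0_{I,I}$, so $F$ preserves them all. By Lemma~\ref{lem:functors} the first two kinds of morphism coincide. By Lemma~\ref{lem:extension}\,i), restriction to total arrows is a bijection from the second kind to the third.

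Monoidal constraints $\phi_{A,B}\colon FA\otimes FB\to F(A\otimes B)$ extend by Lemma~\ref{lem:extension}\,ii). To see that they also restrict, note that $f$ is total whenever $g$ and $gf$ are. The equations $F(\lambda_I)\phi_{I,I}=\lambda_{FI}(\top_{FI}\otimes\id)$ and $F(\top\otimes\top)\phi_{A,B}=\phi_{I,I}(F\top\otimes F\top)$ then show that $\phi_{I,I}$ and $\phi_{A,B}$ are total. Thus $(-)_\total$ is full and faithful, and it is essentially surjective by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Effectuses}

A (monoidal) operational category is a (monoidal) \emph{effectus} when all squares of the following two forms are pullbacks.
\[
\begin{tikzcd}
A \arrow[r,"\bang"] \arrow[d,"\kappa_1"'] & 1 \arrow[d,"\kappa_1"]\\
A+B \arrow[r,"\bang+\bang"'] & 1+1
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
A+B \arrow[r,"\bang+\id"] \arrow[d,"\id+\bang"'] & 1+B \arrow[d,"\bang+\bang"]\\
A+1 \arrow[r,"\bang+\bang"'] & 1+1
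\end{tikzcd}
\]
An OTC is \emph{positive} if, whenever $\famF$ and $\famF\cup\famG$ are tests, every member of $\famG$ is $0$. \emph{Observations determine tests} if $\{f_x\}_x$ is a test whenever $\{\top f_x\}_x$ is.

\begin{corollary}
Under Theorem~\ref{thm:main}, (monoidal) effectuses correspond to positive (monoidal) OTCs with direct sums in which observations determine tests.
\end{corollary}
\begin{proof}
Total arrows into $A+B$ are tests $\{f,g\}$, and then $\top g=f^\perp$. So the left squares are pullbacks iff $g=0$ in every such test with $f$ total. By grouping, this is positivity.

Since $f^\perp=(\top f)^\perp$, a cone for the right square amounts to a pair $f,g$ for which $\{\top f,\top g\}$ is a test. A mediating arrow can only be $\tup{f,g}$. So these squares are pullbacks iff observations determine two-outcome tests. In that case, if $\{\top f\}\cup\famG$ is a test and $g$ is the tuple of $\famG$, then $\{\top f,\top g\}$ is a test, and hence so is $\{f\}\cup\famG$. Removing one $\top$ at a time gives the general case.
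\end{proof}

\section{Discussion}\label{sec:discussion}

\subsubsection*{Comparison with the original proof}

The theorem and its four constructions are Tull's, with $\Par$ and $(-)_\total$ taken from Cho~\cite{Cho}. Parts i) and ii) of our Lemma~\ref{lem:completion}, and our Lemma~\ref{lem:biproduct}, reprove parts of Lemmas~2, 3 and~13 of~\cite{Tull} by essentially the same arguments, as does our check that coherence isomorphisms are total. Theorem~\ref{thm:OT} writes out a verification which is sketched there. Lemma~\ref{lem:functors} appears in Appendix~C of that paper for functors preserving the trivial system. Dropping this requirement is what lets us apply it to $A\otimes(-)$.

Several parts of the original argument are no longer needed. We do not construct the matrix category $\mathbf{ParTest}(\Theta)$, its tensor, the theory $\Theta^+$, or the equivalence $\Theta\simeq\Theta^+$ through which the axioms are transferred in~\cite[Theorem~16, Lemma~17]{Tull}. Nor do we construct an inverse to the distributivity map~\cite[Lemma~14]{Tull}. The completion $\Theta^+$ remains of interest for theories lacking direct sums, about which Theorem~\ref{thm:main} makes no claim. Chapter~2 of Tull's thesis~\cite{TullThesis} develops the correspondence further with revised definitions, and we claim no priority for the bare idea of arguing within the category of events.

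Composing matrices of events requires one to reorder double sums. In contrast, the proof of Theorem~\ref{thm:events} never uses associativity of $\ovee$. Together with Theorem~\ref{thm:OT}, it shows that this axiom is redundant for theories with direct sums.

\subsubsection*{Comparison with effectus theory}

Partial projections and sums defined by codiagonals go back to Arbib and Manes~\cite{AM}. The joint monicity of general projections, and the reading of (T1) and (T2) in Theorem~\ref{thm:totalpartial}, come from effectus theory~\cite{Cho,CJWW}; see also~\cite{ChoThesis}. The tensor on $\Par(\catB)$ is treated for effectuses in~\cite[Proposition~63]{CJWW}, and for distributive categories in~\cite[Example~5.4]{CL}. The standard route constructs maps $(A+1)\otimes(B+1)\to(A\otimes B)+1$, verifies the laws of a symmetric monoidal monad, and invokes the theorem that its Kleisli category is monoidal. One must then still check that $\Psi$ preserves the tensor. Lemma~\ref{lem:monpar} replaces these steps, and uses no formula for the tensor of two partial arrows.

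\subsubsection*{Freely adding a zero object}

We expect that Lemma~\ref{lem:extension} is folklore. It is an elementary relative of the universal property of pointed objects in a presentable $\infty$-category, which Lurie~\cite[\S4.8.2]{Lurie} and Gepner, Groth and Nikolaus~\cite{GGN} use to obtain unique smash products. Likewise, Berman~\cite{Berman} describes categories with finite coproducts and a zero object as modules over finite pointed sets. The idea of obtaining a tensor from such a universal property belongs to that work. Our contribution is to use it, alongside Lemma~\ref{lem:functors}, to reduce the monoidal and functorial parts of Tull's correspondence to statements about functors of one variable.

\begin{thebibliography}{99}\small

\bibitem{AM} M.~A. Arbib and E.~G. Manes. Partially additive categories and flow-diagram semantics. \emph{Journal of Algebra} 62, 203--227, 1980.

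\bibitem{Berman} J.~D. Berman. On the commutative algebra of categories. arXiv:1606.05606.

\bibitem{CDP} G.~Chiribella, G.~M. D'Ariano and P.~Perinotti. Probabilistic theories with purification. \emph{Physical Review A} 81, 062348, 2010.

\bibitem{Cho} K.~Cho. Total and partial computation in categorical quantum foundations. \emph{Proceedings of QPL 2015}. arXiv:1511.01569.

\bibitem{ChoThesis} K.~Cho. \emph{Effectuses in Categorical Quantum Foundations}. PhD thesis, Radboud University, 2019. arXiv:1910.12198.

\bibitem{CJWW} K.~Cho, B.~Jacobs, B.~Westerbaan and A.~Westerbaan. An introduction to effectus theory. arXiv:1512.05813, 2015.

\bibitem{CL} J.~R.~B. Cockett and S.~Lack. Restriction categories III: colimits, partial limits, and extensivity. arXiv:math/0610500, 2006.

\bibitem{GGN} D.~Gepner, M.~Groth and T.~Nikolaus. Universality of multiplicative infinite loop space machines. \emph{Algebraic \& Geometric Topology} 15, 3107--3153, 2015.

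\bibitem{Jacobs} B.~Jacobs. New directions in categorical logic, for classical, probabilistic and quantum logic. \emph{Logical Methods in Computer Science} 11(3:24), 2015.

\bibitem{Lurie} J.~Lurie. \emph{Higher Algebra}. 2017.

\bibitem{MacLane} S.~Mac~Lane. \emph{Categories for the Working Mathematician}. Second edition, Springer, 1998.

\bibitem{Tull} S.~Tull. Operational theories of physics as categories. arXiv:1602.06284, 2016.

\bibitem{TullThesis} S.~Tull. \emph{Categorical Operational Physics}. DPhil thesis, University of Oxford, 2018. arXiv:1902.00343.

\end{thebibliography}

\end{document}
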